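# A sharp remainder in the Gaussian convexity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be convex on $\mathbb R^n$, let $Z$ be a standard Gaussian vector, and put $\Lambda(p)=p^{-1}\log\mathbb Ee^{pf(Z)}$. Chen proved that $\Lambda$ is convex. Fernández-Unzueta, Melbourne and Palafox-Castillo proved that it is strictly convex unless $f$ is affine. We prove
$$|p|^3\Lambda''(p)\ge 2n(u_p-\tanh u_p),$$
where $u_p$ is the absolute change in entropy per coordinate when the Gaussian measure is tilted by $e^{pf}$. The function $2(u-\tanh u)$ is optimal at every $u$ and for both signs of $p$. We also obtain a sharp lower bound for skewness and a dimension-free third moment theorem. For even functions we improve the known lower tail and Rényi divergence inequalities.

## 1. Known and new results

Throughout, $\gamma$ is the standard Gaussian measure on $\mathbb R^n$, $Z\sim\gamma$, and $f:\mathbb R^n\to\mathbb R$ is convex. Put
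$$K(p)=\log\mathbb Ee^{pf(Z)},\qquad \Lambda(p)=K(p)/p,\qquad \Lambda(0)=\mathbb Ef(Z).$$
Let $\mathcal I$ be the interior of $\{K<\infty\}$. It contains $(-\infty,0)$.

### Previous results

Convexity of $\Lambda$ for $p>0$ arose in spin glass theory, in work of Panchenko [Pa] and Auffinger and Chen [AC]. Chen [Ch] proved convexity on the whole line. He deduced that, if $v=\operatorname{Var}f(Z)\in(0,\infty)$,
$$\mathbb P\big(f(Z)\le\mathbb Ef(Z)-t\sqrt v\big)\le e^{-t^2/2},\qquad t>0.\tag{1}$$

Call a random variable $X$ *Ehrhard-type* if $t\mapsto\Phi^{-1}(\mathbb P(X<t))$ is concave, where $\Phi$ is the standard normal distribution function. Every $f(Z)$ is Ehrhard-type by Ehrhard's inequality [Eh]. The Ehrhard-type laws are exactly the laws of $\varphi(Z_1)$ with $\varphi:\mathbb R\to\mathbb R$ convex and nondecreasing [FMP, §4.2].

The main theorem of Fernández-Unzueta, Melbourne and Palafox-Castillo [FMP, Theorem 1.1] says that $\Lambda$ is convex for every Ehrhard-type variable, and strictly convex unless the variable is Gaussian. They deduce that, if $d\nu/d\gamma$ is log-concave, the Rényi divergences $\mathcal R_\alpha=\frac1{\alpha-1}\log\int(d\nu/d\gamma)^\alpha d\gamma$ satisfy
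$$\mathcal R_\beta\le\tfrac\beta\alpha\mathcal R_\alpha,\qquad 0<\alpha<\beta.\tag{2}$$

The convexity theorem has since been applied to spin glasses [AL, Sc] and to the critical stochastic heat flow [LX]. Huang, Tang and Wang [HTW] found the optimal form of (1) over all convex $f$. Their bound is at least $\Phi(-t)$, since linear functions are admissible. To my knowledge, strict convexity is the strongest previous general lower bound on the curvature of $\Lambda$.

### New results

For $p\in\mathcal I$ let $d\mu_p=e^{pf-K(p)}d\gamma$. Write $h$ for differential entropy, and set
$$D_p=\int\log\frac{d\mu_p}{d\gamma}\,d\mu_p,\quad V_p=\operatorname{Var}_{\mu_p}(pf),\quad m_p=\int x\,d\mu_p,\quad u_p=\frac{|h(\mu_p)-h(\gamma)|}{n}.$$
Since $D_p=pK'-K$ and $V_p=p^2K''$, we have
$$D_p=p^2\Lambda'(p),\qquad V_p=p\,\partial_pD_p,\qquad p^3\Lambda''(p)=V_p-2D_p.\tag{3}$$
The definitions also give
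$$2D_p=\int|x|^2d\mu_p-n-2\big(h(\mu_p)-h(\gamma)\big).\tag{4}$$

**Theorem 1.** *For every convex $f$ and every $p\in\mathcal I\setminus\{0\}$,*
$$|p|^3\Lambda''(p)\ \ge\ 2n\,(u_p-\tanh u_p).\tag{5}$$
*Moreover $u_p>0$ unless $f$ is affine.*

*The bound is optimal. If $u>0$, $p=\pm2\sinh u$ and $f(x)=\sqrt n\,|x|$, then $u_p\to u$ and $n^{-1}|p|^3\Lambda''(p)\to2(u-\tanh u)$ as $n\to\infty$.*

Taking $n=1$ and $f=\varphi$ gives an explicit positive lower bound on $\Lambda''$ for every non-Gaussian Ehrhard-type variable. Thus Theorem 1 strengthens [FMP, Theorem 1.1] under the same hypothesis. (The right endpoint of $\mathcal I$ is covered by left continuity of $\Lambda$.) Here and below, optimality refers to inequalities valid for all $n$. We do not determine the best bound in each fixed dimension.

For $p<0$, (3) shows that convexity of $\Lambda$ is the inequality $V_p\le2D_p$. In this range we prove more than (5). Note that $2D_p-|m_p|^2\ge0$, because it is twice the relative entropy of $\mu_p$ with respect to $N(m_p,\mathrm{Id})$.

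**Theorem 2.** *Let $p<0$, and define $s\in(0,1]$ by $2D_p-|m_p|^2=n(s-1-\log s)$. Then*
$$V_p\le|m_p|^2+n\,\frac{(1-s)^2}{1+s}.\tag{6}$$
*The function $(1-s)^2/(1+s)$ is optimal at every $s$.*

In particular $V_p\le|m_p|^2+n$, however large $D_p$ is. This is a Gaussian counterpart of the varentropy bound for log-concave densities (see [FMW]).

At the origin, $\Lambda''(0)=\kappa_3/3$ when $0\in\mathcal I$, where $\kappa_3(X)=\mathbb E(X-\mathbb EX)^3$. Nonnegativity of $\kappa_3$ for increasing convex images of a normal variable goes back to van Zwet [vZ]. The next theorem makes the equality case quantitative, both for the function and for its law.

**Theorem 3.** *(a) If $f\in L^3(\gamma)$ is convex, then*
$$\kappa_3(f(Z))\ge\frac1{\sqrt{2n}}\ \min_{\ell\text{ affine}}\|f-\ell\|_{L^2(\gamma)}^3.$$
*In particular, if $f$ is also even and nonconstant, then $f(Z)$ has skewness at least $1/\sqrt{2n}$. For $f(x)=|x|$ the ratio of the two sides tends to $1$ as $n\to\infty$.*

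*(b) If $X\in L^3$ is Ehrhard-type, with mean $0$ and variance $1$, then*
$$d_{TV}\big(X,N(0,1)\big)\le31\,\mathbb EX^3.$$
*The linear dependence on $\mathbb EX^3$ is optimal.*

For even $f$, Theorem 2 can be integrated. The chords in the definition of convexity are then replaced by strictly convex curves. Define
$$k(q)=\max_{y>0}\Big\{qy+\log y-\frac{y^2-1}2\Big\},\qquad M_{a,b}(p)=b+\frac{n\,k(ap)}p\qquad(a>0,\ b\in\mathbb R).$$

**Theorem 4.** *Let $f$ be even, convex and nonconstant.*

*(a) For $p_0<p_1<0$, exactly one of the curves $M_{a,b}$ agrees with $\Lambda$ at $p_0$ and $p_1$. This curve is strictly convex. One has $\Lambda\le M_{a,b}$ on $[p_0,p_1]$ and $\Lambda\ge M_{a,b}$ on the rest of $(-\infty,0)$.*

*(b) If $v=\operatorname{Var}f(Z)<\infty$ and $\tau=t/\sqrt{2n}\in(0,1)$, then*
$$\mathbb P\big(f(Z)\le\mathbb Ef(Z)-t\sqrt v\big)\le\Big((1-\tau)e^{\tau-\tau^2/2}\Big)^n\le\exp\Big(-\frac{t^2}2-\frac{t^3}{6\sqrt{2n}}\Big).$$
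*For each $\tau$, the exponential rate in the first bound is optimal.*

*(c) Suppose that $\nu=e^{-f}\gamma$ is a probability measure. Put*
$$\varrho_\alpha(a)=\frac{k(-\alpha a)-\alpha k(-a)}{\alpha-1},$$
*with $\varrho_1$ and $\mathcal R_1$ defined by continuity. Given $\alpha>0$, there is a unique $a>0$ with $\mathcal R_\alpha=n\varrho_\alpha(a)$. For every $\beta>\alpha$,*
$$\mathcal R_\beta\le n\varrho_\beta(a)<\tfrac\beta\alpha\mathcal R_\alpha.$$

For even functions, part (b) improves (1) throughout its range. Since $\Phi(-t)>e^{-t^2/2}/(6t)$ for $t\ge1$, it also improves the bound of [HTW] when $t\ge1$ and $t^3\ge6\sqrt{2n}\log(6t)$. Part (c) improves (2) for even densities, and its bound stays finite as $\beta\to\infty$.

In Theorems 2 and 4, $f$ may take the value $+\infty$, provided it is lower semicontinuous and finite on a nonempty open set. Hence (c) covers every even $\nu\neq\gamma$ with $d\nu/d\gamma$ log-concave.

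**Method.** The proofs in [Ch] and [FMP] use stochastic control and a crossing argument, respectively. We instead bound $V_p$ by a quadratic functional of vector fields, and estimate that functional with Caffarelli's contraction. The $L^2$ duality is the one used in [CFM]. Splitting off a multiple of the identity field to gain a dimensional term is an idea from [KL, EM]. Transport and entropy are used for dimensional Gaussian inequalities in [AiL].

## 2. Preliminaries

For matrices, $\|\cdot\|$ is the Hilbert–Schmidt norm.

### Approximation

Call a convex function *regular* if it is smooth and each of its derivatives of order at least one is bounded. Write $f=\sup_{i\ge1}\ell_i$ with $\ell_i$ affine, and set
$$f_N=\frac1N\log\Big(\frac1N\sum_{i\le N}e^{N\ell_i}\Big).\tag{7}$$
Then $f_N$ is regular, $\ell_1-1\le f_N\le f$, and $f_N\to f$ pointwise.

For $p<0$ we have $(1+f_N^2)e^{pf_N}\le C(1+e^{2p\ell_1})$. For $0<p<q\in\mathcal I$ we have $(1+f_N^2)e^{pf_N}\le C(1+e^{qf})$. Both bounds are integrable against $(1+|x|^2)\,d\gamma$, the second by Hölder's inequality. By dominated convergence, the tilted measures converge in total variation, and $D_p$, $V_p$, $m_p$ and $\int|x|^2d\mu_p$ converge. By (4), so does $h(\mu_p)$. For $p<0$ this remains true when $f$ takes the value $+\infty$.

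It therefore suffices to prove (5) and (6) for regular $f$.

### Transport

We use two published results.

* **Caffarelli's contraction theorem** ([Ca]; see [CP] for this form). Let $e^{-W_0}$ and $e^{-W_1}$ be probability densities on $\mathbb R^n$, with $W_0,W_1$ smooth and $\nabla^2W_0\le\mathrm{Id}\le\nabla^2W_1$. Then there is a convex function whose gradient is $1$-Lipschitz and pushes the first measure to the second.
* **McCann's change of variables formula** [Mc]. If the gradient $T$ of a convex function pushes a probability density $g_0$ to a probability density $g_1$, then $g_0=g_1(T)\det\nabla T$ holds $g_0\,dx$-almost everywhere.

**Lemma 5.** *Let $f$ be finite and convex, and let $p\in\mathcal I\setminus\{0\}$. Put $(\nu_0,\nu_1)=(\mu_p,\gamma)$ if $p>0$, and $(\nu_0,\nu_1)=(\gamma,\mu_p)$ if $p<0$. There is a $1$-Lipschitz map $T$ pushing $\nu_0$ to $\nu_1$ such that $\nabla T$ is symmetric and $0<\nabla T\le\mathrm{Id}$ almost everywhere, and*
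$$\int\log\det\nabla T\,d\nu_0=h(\nu_1)-h(\nu_0)=-nu_p.\tag{8}$$
*If $u_p=0$, then $f$ is affine.*

*Proof.* For the regular functions $f_N$, Caffarelli's theorem provides $1$-Lipschitz maps $T_N$. The points $T_N(0)$ are bounded, because the first moments of the source and target measures are bounded. Hence a subsequence converges locally uniformly. The limit $T$ is a $1$-Lipschitz gradient of a convex function and pushes $\nu_0$ to $\nu_1$.

McCann's formula gives $\det\nabla T>0$ almost everywhere. Taking logarithms in it and integrating gives the first equality in (8). The integral is nonpositive, which gives the second.

If $u_p=0$, then $\nabla T=\mathrm{Id}$ almost everywhere. So $T$ is a translation, $\mu_p$ is a translate of $\gamma$, and $f$ is affine. ∎

### A variational bound for the variance

For a Lipschitz vector field $w$, define
$$Q(w)=\int\big(2x\cdot w-2\operatorname{div}w-|w|^2-\|\nabla w\|^2\big)\,d\mu_p.$$

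**Lemma 6.** *Let $f$ be regular. If $p>0$, then $V_p\ge Q(w)$ for every Lipschitz $w$. If $p<0$, then $V_p\le\sup\{Q(w):w\in C_c^\infty\}$.*

*Proof.* All integrals are with respect to $\mu_p$. For $w\in C_c^\infty$ put $\delta w=(x-p\nabla f)\cdot w-\operatorname{div}w$. Then $\int g\,\delta w=\int\nabla g\cdot w$ for smooth $g$. Taking $g=pf$ and then $g=1$ gives
$$\int pf\,\delta w=\int p\nabla f\cdot w=\int(x\cdot w-\operatorname{div}w).$$
Next, $\partial_i\delta w=\delta(\partial_iw)+w_i-p(\nabla^2f\,w)_i$. Taking $g=\delta w$ and integrating by parts once more gives
$$\int(\delta w)^2=\int\Big(\operatorname{tr}\big((\nabla w)^2\big)+|w|^2-p\nabla^2f(w,w)\Big).\tag{9}$$
With $g_0=pf-\int pf$, these identities yield
$$V_p-\int(g_0-\delta w)^2=Q(w)+\int\Big(\|\nabla w\|^2-\operatorname{tr}\big((\nabla w)^2\big)+p\nabla^2f(w,w)\Big).\tag{10}$$

If $p>0$, the last integral is nonnegative, so $V_p\ge Q(w)$. Cutting off and mollifying extends this to Lipschitz $w$.

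If $p<0$ and $w=\nabla\phi$ with $\phi\in C_c^\infty$, the last integral in (10) is nonpositive. It remains to note that the functions $\delta\nabla\phi$ are dense in the mean-zero subspace of $L^2(\mu_p)$ [CFM]. Indeed, a function $g\in L^2(\mu_p)$ orthogonal to all of them is smooth by elliptic regularity and satisfies $\delta\nabla g=0$. Hence $\int|\nabla(\chi g)|^2=\int g^2|\nabla\chi|^2$ for $\chi\in C_c^\infty$. Letting $\chi$ run through standard cutoffs shows that $g$ is constant. ∎

## 3. Proofs of Theorems 1 and 2

### Proof of (5) for $p>0$

Let $f$ be regular and let $T$ be the map of Lemma 5. Put $B=\nabla T$, $u=u_p$, $b=e^{-u}$ and $\theta=2b/(1+b^2)\le1$. Apply Lemma 6 to $w=x-\theta T$. Since $\int|T|^2d\mu_p=n$,
$$V_p\ge\int|x|^2d\mu_p-3n-n\theta^2+\int\operatorname{tr}\big(4\theta B-\theta^2B^2\big)\,d\mu_p.$$
The function $t\mapsto4\theta e^t-\theta^2e^{2t}$ has second derivative $4\theta e^t(1-\theta e^t)$, so it is convex on $(-\infty,0]$. The logarithms of the eigenvalues of $B$ lie in this interval. By (8), their average over the $n$ eigenvalues and over $\mu_p$ is $-u$. By Jensen's inequality, the last integral is therefore at least $n(4\theta b-\theta^2b^2)$. Also
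$$4\theta b-\theta^2(1+b^2)=\frac{4b^2}{1+b^2}=2-2\tanh u.$$
Using (4) and $h(\mu_p)-h(\gamma)=nu$, we conclude that
$$V_p\ge\int|x|^2d\mu_p-n-2n\tanh u=2D_p+2n(u-\tanh u).$$
By (3), this is (5). ∎

### Proof of (6)

Let $f$ be regular, let $p<0$, and let $T$ be the map of Lemma 5, so that $T(Z)\sim\mu_p$. Put $m=m_p$, $\sigma=\sqrt s$, and
$$Y=T(Z)-m,\quad A=\nabla T(Z),\quad r=Y-\sigma Z,\quad R=A-\sigma\,\mathrm{Id},\quad\Delta=\mathbb E|Y|^2-ns.$$

*Step 1: $\Delta$ controls $r$ and $R$.* Gaussian integration by parts gives $\mathbb E[Z\cdot r]=\mathbb E\operatorname{tr}R$. Hence
$$\Delta=2\sigma\,\mathbb E\operatorname{tr}R+\mathbb E|r|^2.\tag{11}$$
By (4), (8) and the definition of $s$, we also have $\Delta=2\,\mathbb E\log\det(A/\sigma)$. Now
$$2\log t\le2(t-1)-\sigma(t-1)^2\qquad(0<t\le1/\sigma),$$
because the right side minus the left side vanishes at $1$ and has derivative $2(t-1)(1/t-\sigma)$. Apply this to the eigenvalues of $A/\sigma$, take expectations and multiply by $s$. This gives $s\Delta\le2\sigma\mathbb E\operatorname{tr}R-\sigma\mathbb E\|R\|^2$. Subtracting from (11),
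$$(1-s)\Delta\ge\mathbb E|r|^2+\sigma\,\mathbb E\|R\|^2.\tag{12}$$

*Step 2: expansion of $Q$.* Let $w\in C_c^\infty$, $\bar w=\int w\,d\mu_p$ and $c=(1-s)/(1+s)$. Write
$$w=\bar w-c(x-m)+\xi.$$
The field $\xi$ is smooth and Lipschitz, and has mean zero under $\mu_p$. Below, $\xi$ and its derivatives are evaluated at $T(Z)$. Expanding,
$$\begin{aligned}Q(w)={}&2m\cdot\bar w-|\bar w|^2+n(2c-c^2)-(2c+c^2)(ns+\Delta)\\&+2\,\mathbb E\big[(1+c)Y\cdot\xi-(1-c)\operatorname{div}\xi\big]-\mathbb E|\xi|^2-\mathbb E\|\nabla\xi\|^2.\end{aligned}$$
Put $\lambda=(3+s)/(1+s)^2$, so that $2c+c^2=\lambda(1-s)$. Since $2m\cdot\bar w-|\bar w|^2\le|m|^2$, substituting the value of $c$ gives
$$Q(w)\le|m|^2+n\frac{(1-s)^2}{1+s}+\mathcal E,$$
where
$$\mathcal E=-\lambda(1-s)\Delta+\frac4{1+s}\,\mathbb E[Y\cdot\xi-s\operatorname{div}\xi]-\mathbb E|\xi|^2-\mathbb E\|\nabla\xi\|^2.$$

*Step 3: $\mathcal E\le0$.* Gaussian integration by parts and the chain rule give
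$$\mathbb E[Z\cdot\xi]=\mathbb E\operatorname{tr}(\nabla\xi\,A)=\sigma\,\mathbb E\operatorname{div}\xi+\mathbb E\operatorname{tr}(\nabla\xi\,R).$$
Since $Y=\sigma Z+r$, it follows that
$$\mathbb E[Y\cdot\xi-s\operatorname{div}\xi]=\mathbb E[r\cdot\xi]+\sigma\,\mathbb E\operatorname{tr}(\nabla\xi\,R).$$
Insert this and (12) into $\mathcal E$. Then apply the scalar inequality $\frac4{1+s}xy-\lambda x^2\le\frac4{3+s}y^2$ to the pairs $(|r|,|\xi|)$ and $(\|R\|,\|\nabla\xi\|)$. We obtain
$$\mathcal E\le\Big(\frac4{3+s}-1\Big)\mathbb E|\xi|^2+\Big(\frac{4\sigma}{3+s}-1\Big)\mathbb E\|\nabla\xi\|^2.$$
The first coefficient is nonnegative. The Gaussian Poincaré inequality for $\xi\circ T$ gives $\mathbb E|\xi|^2\le\mathbb E\|\nabla\xi\,A\|^2\le\mathbb E\|\nabla\xi\|^2$. Hence
$$\mathcal E\le-\frac{2(1-\sigma)^2}{3+s}\,\mathbb E\|\nabla\xi\|^2\le0.$$
Lemma 6 now gives (6). ∎

### Proof of (5) for $p<0$

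Here $h(\mu_p)=h(\gamma)-nu_p$. Isotropic Gaussians maximize entropy for a given second moment, so $\int|x-m_p|^2d\mu_p\ge ne^{-2u_p}$. By (4),
$$2D_p-|m_p|^2\ge n(e^{-2u_p}-1+2u_p).$$
Thus $s=e^{-2\bar u}$ for some $\bar u\ge u_p$. By (3) and (6),
$$|p|^3\Lambda''(p)=2D_p-V_p\ge n\Big(s-1-\log s-\frac{(1-s)^2}{1+s}\Big)=2n(\bar u-\tanh\bar u).$$
Since $u-\tanh u$ is increasing, (5) follows. ∎

The assertion that $u_p>0$ unless $f$ is affine is part of Lemma 5.

### Optimality

Let $f(x)=\sqrt n|x|$ and fix $p=2\sinh t$ with $t\ne0$. Under $\mu_p$, the variable $y=|x|/\sqrt n$ has density proportional to $y^{-1}e^{n\psi(y)}$, where
$$\psi(y)=py+\log y-(y^2-1)/2.$$
The function $\psi$ is uniformly concave. It has its maximum at $\sigma=e^t$, and $\psi''(\sigma)=-1-\sigma^{-2}$. Laplace's method gives, as $n\to\infty$,
$$K(p)/n\to k(p),\qquad\mathbb E_{\mu_p}y\to\sigma,\qquad n\operatorname{Var}_{\mu_p}y\to(1+\sigma^{-2})^{-1}.$$
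Since $p=\sigma-1/\sigma$, these limits and (4) imply
$$\frac{2D_p}n\to\sigma^2-1-\log\sigma^2,\qquad\frac{V_p}n\to\frac{(1-\sigma^2)^2}{1+\sigma^2},\qquad u_p\to|t|.$$
Hence $p^3\Lambda''(p)/n\to2(t-\tanh t)$, which completes Theorem 1. For $t<0$ we have $m_p=0$ and $s\to\sigma^2$, which proves optimality in Theorem 2. ∎

## 4. Proof of Theorem 3

If $f\in L^3(\gamma)$, the approximations (7) converge to $f$ in $L^3(\gamma)$. So in (a) we may assume that $f$ is regular. In this section expectations are under $\gamma$, and $\delta w=x\cdot w-\operatorname{div}w$.

Let $P_t$ be the Ornstein–Uhlenbeck semigroup, and put
$$F=f-\mathbb Ef,\qquad w=\int_0^\infty e^{-t}P_t\nabla f\,dt,\qquad H=\nabla w=\int_0^\infty e^{-2t}P_t\nabla^2f\,dt.$$
The field $w$ is a gradient, and it and its derivatives are bounded. The matrix $H$ is symmetric and positive semidefinite. Since $\nabla P_tf=e^{-t}P_t\nabla f$ and $\partial_tP_tf=-\delta\nabla P_tf$, we have
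$$F=\delta w,\qquad\partial_iF=w_i+\delta(\partial_iw).\tag{13}$$

### Part (a)

We first prove the following identity, in the spirit of the moment identities of [Pr]:
$$\mathbb EF^3=3\,\mathbb E\nabla^2f(w,w)+2\,\mathbb E\operatorname{tr}H^3.\tag{14}$$
Put $J_1=\mathbb E\nabla^2f(w,w)$ and $J_2=\mathbb E[Hw\cdot\nabla F]$. Using $F=\delta w$ twice,
$$\tfrac12\mathbb EF^3=\mathbb E[F\,w\cdot\nabla F]=\mathbb E[w\cdot\nabla(w\cdot\nabla F)]=J_1+J_2.$$
Using instead the second identity in (13),
$$\mathbb E[F\,w\cdot\nabla F]=\mathbb E[F|w|^2]+\sum_i\mathbb E[\nabla(Fw_i)\cdot\partial_iw]=\mathbb E\big[F(|w|^2+\|H\|^2)\big]+J_2.$$
Thus $J_1=\mathbb E[F(|w|^2+\|H\|^2)]$. Finally, by (13) and the symmetry of $\partial_jH_{il}$ in its three indices,
$$\begin{aligned}J_2&=\mathbb E[Hw\cdot w]+\sum_{i,j}\mathbb E\big[H_{ij}\,\partial_j(Hw)_i\big]\\&=\tfrac12\mathbb E\big[w\cdot\nabla(|w|^2+\|H\|^2)\big]+\mathbb E\operatorname{tr}H^3=\tfrac12J_1+\mathbb E\operatorname{tr}H^3.\end{aligned}$$
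This proves (14).

Let $d$ be the $L^2(\gamma)$ distance from $f$ to the affine functions. By (13), $\mathbb EF^2=\mathbb E|w|^2+\mathbb E\|H\|^2$. Also $\mathbb Ew=\mathbb E\nabla f$. The Poincaré inequality therefore gives
$$d^2=\mathbb EF^2-|\mathbb E\nabla f|^2=\mathbb E|w-\mathbb Ew|^2+\mathbb E\|H\|^2\le2\,\mathbb E\|H\|^2.$$
Since $\nabla^2f\ge0$ and $H\ge0$, (14) and Jensen's inequality give
$$\mathbb EF^3\ge2\,\mathbb E\operatorname{tr}H^3\ge2n\Big(\frac{\mathbb E\|H\|^2}n\Big)^{3/2}\ge\frac{d^3}{\sqrt{2n}}.$$
For even $f$ we have $d^2=\operatorname{Var}f$, which gives the skewness bound.

For $f(x)=|x|$, put $\eta=\mathbb E|Z|$. Stirling's formula gives $v=n-\eta^2=\frac12-\frac1{8n}+O(n^{-2})$. Since $\mathbb E|Z|^3=(n+1)\eta$,
$$\kappa_3=\eta(1-2v)\sim\frac1{4\sqrt n}\sim\frac{v^{3/2}}{\sqrt{2n}}.\qquad∎$$

### Part (b)

Write $X=f(Z)$ with $n=1$ and $f$ convex and nondecreasing. The $\ell_i$ in (7) have nonnegative slopes, not all zero, so $f_N'>0$ for large $N$. The standardized $f_N$ converge to $f$ in $L^3(\gamma)$, and total variation distance is lower semicontinuous under weak convergence. We may therefore assume that $f$ is regular and $f'>0$.

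Put $\Gamma=f'(Z)w(Z)$. By (13), $\mathbb E\Gamma=1$ and $\mathbb EX^3=2\operatorname{Cov}(X,\Gamma)$. The Stein bound of Nourdin and Peccati [NP] states, in this notation, that
$$d_{TV}(X,N(0,1))\le2\,\mathbb E|\Gamma-1|.$$

The functions $f'$ and $w$ are nonnegative and nondecreasing. Hence $X$ and $\Gamma$ are both nondecreasing functions of $Z$. Let $a_x=\mathbb P(X>x)$ and $b_y=\mathbb P(\Gamma>y)$. Hoeffding's covariance formula gives
$$\operatorname{Cov}(X,\Gamma)=\iint\min(a_x,b_y)\big(1-\max(a_x,b_y)\big)\,dx\,dy\ge\int a_x(1-a_x)\,dx\int b_y(1-b_y)\,dy.$$
For an independent copy $X'$, the first factor equals $\frac12\mathbb E|X-X'|\ge\frac12\mathbb E|X|$. In the same way, the second is at least $\frac12\mathbb E|\Gamma-1|$. With $\kappa=\mathbb EX^3$ we get
$$d_{TV}(X,N(0,1))\le\frac{4\kappa}{\mathbb E|X|}\le4\kappa\,\mathbb E|X|^3,$$
where the last step uses $1=(\mathbb EX^2)^2\le\mathbb E|X|\,\mathbb E|X|^3$. By (1),
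$$\mathbb E|X|^3=\kappa+2\,\mathbb EX_-^3\le\kappa+6\int_0^\infty t^2e^{-t^2/2}dt=\kappa+3\sqrt{2\pi}.$$
If $\kappa\le1/31$, then $4(\kappa+3\sqrt{2\pi})<31$ and the claim follows. If $\kappa>1/31$, the claim is trivial.

For optimality, let $X$ be a standardized $\chi^2_N$ variable. It is Ehrhard-type, with $\kappa=\sqrt{8/N}$. The Edgeworth expansion gives $\mathbb P(X\le0)-\frac12\sim\kappa/(6\sqrt{2\pi})$ as $N\to\infty$. ∎

## 5. Proof of Theorem 4

### The comparison principle

The maximum defining $k(q)$ is attained at the point $\sigma>0$ with $\sigma-1/\sigma=q$, and $k'(q)=\sigma$. Put $j(q)=qk'(q)-k(q)$. Then
$$2j(q)=\sigma^2-1-\log\sigma^2,\qquad qj'(q)=\frac{(1-\sigma^2)^2}{1+\sigma^2},\qquad M_{a,b}'(p)=\frac{n\,j(ap)}{p^2}.\tag{15}$$
In particular, $j$ is a decreasing diffeomorphism from $(-\infty,0)$ onto $(0,\infty)$. With $t=\log\sigma$,
$$q^3\big(k(q)/q\big)''=qj'(q)-2j(q)=2(t-\tanh t).$$
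This has the sign of $q$, so every $M_{a,b}$ is strictly convex.

Since $f$ is even and nonconstant, $m_p=0$ and $D_p>0$ for $p<0$. Define a smooth function $q(p)<0$ by $D_p=nj(q(p))$. By (3), (15) and Theorem 2,
$$n\,j'(q)\,p\,q'(p)=V_p\le n\,q\,j'(q).$$
Dividing by $nqj'(q)>0$ gives $pq'/q\le1$. Hence the positive function $a_*(p)=q(p)/p$ is nondecreasing on $(-\infty,0)$.

For any $a>0$ and $b$, let $G=\Lambda-M_{a,b}$. By (3) and (15),
$$G'(p)=\frac n{p^2}\big[j(a_*(p)p)-j(ap)\big],$$
which has the sign of $a_*(p)-a$. We have proved:

> $(*)$ If $G'(p_*)=0$ for some $p_*<0$, then $G$ is nonincreasing on $(-\infty,p_*]$ and nondecreasing on $[p_*,0)$.

### Part (a)

The increment $M_{a,b}(p_1)-M_{a,b}(p_0)=\int_{p_0}^{p_1}nj(ap)p^{-2}dp$ increases continuously and strictly from $0$ to $\infty$ with $a$. Since $\Lambda(p_1)>\Lambda(p_0)$, there is exactly one pair $(a,b)$ with $G(p_0)=G(p_1)=0$. Rolle's theorem and $(*)$ give the stated inequalities. ∎

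### Part (b)

As $p\uparrow0$, dominated convergence gives $\Lambda(p)\to\mathbb Ef$ and $K''(p)\to v$, so $D_p\sim vp^2/2$. Also $j(q)\sim q^2/4$ and $k(q)\sim q$ as $q\to0$. Hence $a_*(p)\uparrow a:=\sqrt{2v/n}$.

Take $b=\mathbb Ef-na$. Then $G'\le0$ and $G(0-)=0$, so $G\ge0$. Multiplying by $p<0$,
$$\log\mathbb Ee^{p(f-\mathbb Ef)}\le n\big(k(ap)-ap\big).$$
Since $t\sqrt v=na\tau$, Markov's inequality bounds the probability in (b) by $\exp\{n[k(q)-(1-\tau)q]\}$ for every $q<0$. Choose $q=\sigma-1/\sigma$ with $\sigma=1-\tau$. Then
$$k(q)-(1-\tau)q=\log(1-\tau)+\tau-\frac{\tau^2}2\le-\tau^2-\frac{\tau^3}3,$$
which gives both bounds.

For $f(x)=|x|$ and fixed $\tau$, the event is $\{|Z|\le(1-\tau+o(1))\sqrt n\}$. By Cramér's theorem its probability is $\exp\{n[\log(1-\tau)+\tau-\tau^2/2]+o(n)\}$. So the rate is optimal. ∎

### Part (c)

Here $\Lambda(-1)=0$, so
$$\frac{\mathcal R_\alpha}\alpha=\frac{\Lambda(-1)-\Lambda(-\alpha)}{\alpha-1},\qquad\frac{n\varrho_\alpha(a)}\alpha=\frac{M_{a,b}(-1)-M_{a,b}(-\alpha)}{\alpha-1},$$
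with derivatives in place of difference quotients when $\alpha=1$. As in (a), the equation $\mathcal R_\alpha=n\varrho_\alpha(a)$ determines $a$ uniquely. Strict convexity of $M_{a,b}$ gives $\varrho_\beta(a)/\beta<\varrho_\alpha(a)/\alpha$, which is the second inequality.

Choose $b$ so that $G(-1)=0$. Then $G(-\alpha)=0$, and $G'$ vanishes at some point between $-\alpha$ and $-1$ (at $-1$ if $\alpha=1$). Let $\beta>\alpha$. By $(*)$:

* if $\beta>1$, then $G(-\beta)\ge0$;
* if $\beta<1$, then $G(-\beta)\le0$;
* if $\beta=1$, then $G'(-1)\le0$.

The quantity $(\mathcal R_\beta-n\varrho_\beta(a))/\beta$ equals $-G(-\beta)/(\beta-1)$ for $\beta\ne1$, and equals $G'(-1)$ for $\beta=1$. It is nonpositive in all three cases. ∎

## References

[AiL] G. Aishwarya, D. Li, *Entropic and functional forms of the dimensional Brunn–Minkowski inequality in Gauss space*, arXiv:2504.03114.

[AL] P. M. Aronow, P. Lopatto, *Quantitative Parisi formulas and fluctuations in the Sherrington–Kirkpatrick model*, arXiv:2609.09103.

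[AC] A. Auffinger, W.-K. Chen, *The Parisi formula has a unique minimizer*, Comm. Math. Phys. 335 (2015).

[Ca] L. Caffarelli, *Monotonicity properties of optimal transportation and the FKG and related inequalities*, Comm. Math. Phys. 214 (2000).

[Ch] W.-K. Chen, *A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses*, arXiv:2311.08351.

[CP] S. Chewi, A.-A. Pooladian, *An entropic generalization of Caffarelli's contraction theorem via covariance inequalities*, C. R. Math. 361 (2023).

[CFM] D. Cordero-Erausquin, M. Fradelizi, B. Maurey, *The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems*, J. Funct. Anal. 214 (2004).

[Eh] A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand. 53 (1983).

[EM] A. Eskenazis, G. Moschidis, *The dimensional Brunn–Minkowski inequality in Gauss space*, J. Funct. Anal. 280 (2021).

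[FMP] M. Fernández-Unzueta, J. Melbourne, G. Palafox-Castillo, *On convex functions of Gaussian variables*, arXiv:2510.06676.

[FMW] M. Fradelizi, M. Madiman, L. Wang, *Optimal concentration of information content for log-concave densities*, High Dimensional Probability VII (2016).

[HTW] Y. Huang, S. Tang, S. Wang, *From Cauchy to Gaussian: sharp lower deviations and Ehrhard-type inequality*, arXiv:2610.14880.

[KL] A. Kolesnikov, G. Livshyts, *On the Gardner–Zvavitch conjecture: symmetry in inequalities of Brunn–Minkowski type*, Adv. Math. 384 (2021).

[LX] Z. Liu, Z. Xie, *Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC*, arXiv:2609.12820.

[Mc] R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[NP] I. Nourdin, G. Peccati, *Stein's method on Wiener chaos*, Probab. Theory Related Fields 145 (2009).

[Pa] D. Panchenko, *A question about Parisi functional*, arXiv:math/0412463.

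[Pr] N. Privault, *Moment identities for Skorohod integrals on the Wiener space and applications*, Electron. Commun. Probab. 14 (2009).

[Sc] A. Schertzer, *The order of free energy fluctuations in the critical Sherrington–Kirkpatrick model revisited*, arXiv:2606.21360.

[vZ] W. R. van Zwet, *Convex Transformations of Random Variables*, Mathematisch Centrum, Amsterdam, 1964.
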